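\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\fdim}{\operatorname{dim}^*}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title[BEYOND THE CUBE ROOT]{Posets without the Standard Example $S_3$:\\
Dimension beyond the Cube Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A07, 05C35, 51E12}
\keywords{Poset, dimension, fractional dimension, standard example, generalized quadrangle}

\begin{abstract}
How large can the dimension of a poset on $n$ points be if the poset does not contain the standard example $S_3$? Hodor, Micek and Trotter recently showed that the maximum grows polynomially in $n$, with an exponent between $1/3$ and $2/3$. The comparability graph of $S_3$ is a $6$-cycle, and $1/3$ is the correct exponent for posets of height~$2$ whose comparability graphs have no $6$-cycle at all. We prove that the true exponent is strictly larger than $1/3$. We construct posets of height~$2$ on $n$ points which do not contain $S_3$ and whose dimension is at least $n^{43/128}$, up to a polylogarithmic factor. Iterating the construction raises the exponent to any number below $22/(59+\sqrt{41})$. The same bounds hold for fractional dimension. The posets are obtained by placing smaller posets at the points and lines of a generalized quadrangle, in a way which multiplies dimensions and creates no copy of $S_3$.
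\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph with large chromatic number need not contain a large clique, and for triangles we know how far this phenomenon can go. The largest chromatic number of a triangle-free graph on $n$ vertices is $\Theta(\sqrt{n/\log n})$, by the work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim}. The extremal graphs can be taken to be sparse and random-like. We study the corresponding question for finite partially ordered sets, and we show that here sparse examples do not even give the right exponent.

\subsection{Posets and Dimension}

We write $x\parallel y$ when $x$ and $y$ are incomparable points of a poset $P$. A linear extension $L$ of $P$ \textit{reverses} such a pair $(x,y)$ when $x>y$ in $L$. The \textit{dimension} $\dim(P)$, introduced by Dushnik and Miller~\cite{DM}, is the least size of a non-empty family of linear extensions in which every incomparable pair is reversed at least once. The \textit{fractional dimension} $\fdim(P)$ of Brightwell and Scheinerman~\cite{BS} is its linear relaxation. Linear extensions receive non-negative weights, each incomparable pair must be reversed with weight at least~$1$, and the total weight is minimized. Thus $\fdim(P)\le\dim(P)$.

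The role of the clique is played by the \textit{standard example} $S_d$. It has points $a_1,\dots,a_d,b_1,\dots,b_d$, and its only strict comparabilities are $a_i<b_j$ for $i\ne j$. Its dimension is $d$ when $d\ge2$. A poset is \textit{$S_d$-free} when none of its subposets is isomorphic to $S_d$.

\subsection{Dimension of Posets Excluding a Standard Example}

Two extremal problems ask when large dimension forces a standard example. The first concerns the top of the range. Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT} proved that, for $n$ large in terms of $c$, a poset with at most $2n+1$ points and dimension at least $n-c$ contains $S_d$ with $d\ge n-O(c^2)$. The exponent~$2$ cannot be lowered below $3/2$, as shown in~\cite{BHKPTW}.

The second problem, which goes back to Trotter~\cite{Tro}, is to estimate
\[
f(d,n)=\max\{\dim(P): |P|=n \text{ and $P$ is $S_d$-free}\}
\]
for fixed $d$. The $S_2$-free posets are the interval orders, and $f(2,n)$ grows like $\log\log n$; see the discussion in~\cite{BHPT}. For $d\ge3$, Bir\'o, Hamburger and P\'or~\cite{BHP} proved that $f(d,n)=o(n)$, and random posets give polynomial lower bounds~\cite{BHKPTW}. Hodor, Micek and Trotter~\cite{HMT} then showed that the exponent
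\[
\gamma_d=\inf\{\gamma: f(d,n)=O(n^{\gamma})\}
\]
is less than~$1$ for every $d$. For the first polynomial case, the analogue of triangle-free graphs, they obtained
\[
1/3\le\gamma_3\le 2/3,
\]
and they singled out the value of $\gamma_3$ as an open problem.

Their lower bound comes from subgraphs of Benson's dense bipartite graphs with no $6$-cycle~\cite{Ben}. No better choice of such a graph can raise the exponent.

\begin{proposition}\label{pro:sparse}
If $P$ has height $2$ and $n$ points, and its comparability graph has no $6$-cycle as a subgraph, then $\dim(P)=O(n^{1/3}\log n)$.
\end{proposition}

\begin{proof}
A graph on $m$ vertices with no $6$-cycle has $O(m^{4/3})$ edges~\cite{BoSi}, so the comparability graph is $O(n^{1/3})$-degenerate. A $k$-degenerate graph on $n$ vertices has boxicity $O(k\log n)$~\cite{ACM}. Finally, the dimension of a poset which is not a chain is at most twice the boxicity of its comparability graph~\cite{ABC}.
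\end{proof}

\subsection{Passing the Cube Root}

Proposition~\ref{pro:sparse} makes $1/3$ a natural candidate for $\gamma_3$. Our main theorem rules it out.

\begin{theorem}\label{thm:main}
There is a constant $K$ so that for every sufficiently large $n$, there is an $S_3$-free poset $P$ of height $2$ with $|P|=n$ and
\[
\dim(P)\ge\fdim(P)\ge \frac{n^{43/128}}{(\log n)^K}.
\]
Furthermore, for every $\gamma<22/(59+\sqrt{41})$ and every sufficiently large $n$, there is such a poset with $\fdim(P)\ge n^\gamma$. In particular,
\[
\gamma_3\ge\frac{22}{59+\sqrt{41}}>0.3363>\frac13.
\]
\end{theorem}

The numerical gain is small, and we do not determine $\gamma_3$. What the theorem settles is that the problem is not governed by the Tur\'an number of the $6$-cycle. Posets whose comparability graphs contain $6$-cycles, all of them with chords, can have dimension larger by a power of $n$.

Here is the idea. Consider the incidence poset of a geometry with about $s$ points on each line and about $t$ lines through each point. One can build a realizer by pushing a few lines down in each linear extension, which takes about $t$ extensions. One can also push a few points up, which takes about $s$ extensions. We replace each line by one side of a poset $C$, and this makes the first method more expensive by a factor equal to the fractional dimension of $C$. A poset $R$ placed at each point does the same for the second method.

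In a quadrangle with $s=t^{3/2}$, it is enough to obstruct the first method. The result is a poset whose dimension exceeds the cube root of its number of minimal elements, although it has too many maximal elements. We then use this poset as $R$, and its dual as $C$, in a quadrangle with $s=t$. Only the small side of each copy adds to the size of the final poset.

Several ingredients have precedents. Random structures were placed on the lines of a generalized quadrangle by Dudek and R\"odl~\cite{DR}, and sampling the vertices of a pseudorandom geometry is central to the Ramsey constructions of Mubayi and Verstra\"ete~\cite{MV}. Random bipartite posets were used for lower bounds on dimension by Erd\H{o}s, Kierstead and Trotter~\cite{EKT}. The argument in~\cite{HMT} plays the number of linear orders against the number of subgraphs, and Claim~1 below is a variant of it. The new elements are the composition in Section~\ref{sec:composition} and the way it is used twice.

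Section~\ref{sec:prelim} collects the background we need. Section~\ref{sec:composition} defines the composition and bounds its fractional dimension. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:close} lists what remains open.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Bipartite Posets and Fractional Dimension}

Following~\cite{BHPT}, a \textit{bipartite poset} is a poset with a given partition $P=A\cup B$, where $A$ consists of minimal elements and $B$ consists of maximal elements. We call $A$ the \textit{lower side} and $B$ the \textit{upper side}, and we set
\[
\Inc_0(P)=\{(a,b)\in A\times B:a\parallel b\}.
\]
In a bipartite poset, a copy of $S_3$ must have its minimal elements in $A$ and its maximal elements in $B$. We regard $S_1$, which consists of two incomparable points, as a bipartite poset with one point on each side.

For a real number $D>0$, we say that $P$ is \textit{$D$-resistant} if there is a probability measure $\mu$ on $\Inc_0(P)$ so that, for every linear extension of $P$, the pairs it reverses have measure at most $1/D$. For example, $S_1$ is $1$-resistant. The dual of a $D$-resistant poset is $D$-resistant, with its two sides exchanged.

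\begin{proposition}\label{pro:resistant}
Let $P=A\cup B$ be $D$-resistant.
\begin{enumerate}
\item $\fdim(P)\ge D$.
\item There is a probability measure on $\Inc_0(P)$ so that every linear extension reverses pairs of measure at most $2/D$, and every non-zero value of its marginal on $A$ is at least $1/(2|A|)$. The same is true with $B$ in place of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ witness that $P$ is $D$-resistant. Suppose that weights of total $W$ on the linear extensions reverse each incomparable pair with weight at least~$1$. Averaging over $\mu$ gives $1\le W/D$, which proves the first statement.

For the second, discard all pairs $(a,b)$ for which $a$ has marginal less than $1/(2|A|)$. Less than half of the mass is lost. Now renormalize.
\end{proof}

\subsection{Generalized Quadrangles}

A \textit{geometry} $\Gamma$ consists of a finite set $X$ of \textit{points}, a finite set $Y$ of \textit{lines}, and a set of \textit{flags} $(x,y)\in X\times Y$. When $(x,y)$ is a flag, we say that $x$ lies on $y$. We call $\Gamma$ \textit{triangle-free} if the bipartite graph formed by its flags has no $4$-cycle and no $6$-cycle. This property is preserved when points are deleted.

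We use the following standard facts; see Chapters~1 and~3 of Payne and Thas~\cite{PT}. A \textit{generalized quadrangle of order $(s,t)$} is a triangle-free geometry with $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines, in which each line has $s+1$ points and each point lies on $t+1$ lines. The second largest singular value of its incidence matrix is $\sqrt{s+t}$. For every prime power $q$, there are generalized quadrangles of orders $(q,q)$ and $(q^3,q^2)$.

The next lemma is the usual expander mixing estimate.

\begin{lemma}\label{lem:mixing}
Let $Y'$ be a set of $j\ge1$ lines in a generalized quadrangle of order $(s,t)$. Then at most $4(s+t)(st+1)^2/j$ points lie on fewer than $j/(2(st+1))$ lines of $Y'$. The same statement holds with points and lines interchanged.
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix, with rows indexed by points. Write the characteristic vector of $Y'$ as $(j/|Y|)\mathbf{1}+g$, where $g$ is orthogonal to $\mathbf{1}$ and $\|g\|^2\le j$. The number of lines of $Y'$ through $x$ is $j/(st+1)+(Mg)_x$, and $\|Mg\|^2\le(s+t)j$. Each point in question contributes at least $j^2/(4(st+1)^2)$ to $\|Mg\|^2$, and the bound follows. Interchanging points and lines interchanges $s$ and $t$, which leaves the statement unchanged.
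\end{proof}

\subsection{A Tail Estimate}

Let $Z$ be a sum of independent random variables with values in $[0,1]$. Since $2^x\le 1+x$ on $[0,1]$, we have $\bbE[2^Z]\le \exp(\bbE[Z])\le 2^{2\bbE[Z]}$. Markov's inequality now gives, for every $h\ge0$,
\begin{equation}\label{eqn:tail}
\bbP\bigl(Z\ge 2\bbE[Z]+h\bigr)\le 2^{-h}.
\end{equation}

\section{Composing Posets along a Geometry}\label{sec:composition}

\subsection{The Construction}

Let $\Gamma$ be a geometry with point set $X$ and line set $Y$, and let $R=A_R\cup B_R$ and $C=A_C\cup B_C$ be bipartite posets. Declare each flag to be either \textit{full} or \textit{partial}, and give each partial flag $f$ two \textit{labels}, $\beta_f\in B_R$ and $\alpha_f\in A_C$.

These choices determine a bipartite poset $Q$, which we call a \textit{composition} of $R$ and $C$ along $\Gamma$. Its lower side is $X\times A_R$, and its upper side is $Y\times B_C$. We set $(x,a)<(y,b)$ in $Q$ if and only if $f=(x,y)$ is a flag and one of the following holds:
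\begin{enumerate}
\item $f$ is full;
\item $f$ is partial and $a<\beta_f$ in $R$;
\item $f$ is partial and $\alpha_f<b$ in $C$.
\end{enumerate}
The sets $B_R$ and $A_C$ serve only as labels, so they do not contribute to the size of $Q$.

\begin{lemma}\label{lem:free}
If $\Gamma$ is triangle-free and both $R$ and $C$ are $S_3$-free, then every composition of $R$ and $C$ along $\Gamma$ is $S_3$-free.
\end{lemma}

\begin{proof}
Suppose that $u_i=(x_i,a_i)$ and $v_i=(y_i,b_i)$, for $i=1,2,3$, satisfy $u_i<v_j$ if and only if $i\ne j$. Then $x_i$ lies on $y_j$ whenever $i\ne j$. We distinguish three cases, according to the number of distinct points among $x_1,x_2,x_3$.

First suppose that $x_1=x_2=x_3=x$. Each $f_j=(x,y_j)$ is then a flag. Since $u_j\parallel v_j$, the flag $f_j$ is partial and $\alpha_{f_j}\parallel b_j$ in $C$. Therefore $u_i<v_j$ in $Q$ if and only if $a_i<\beta_{f_j}$ in $R$. This gives a copy of $S_3$ in $R$, a contradiction.

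Next suppose that, after relabelling, $x_1=x_2\ne x_3$. The lines $y_1$ and $y_2$ both contain $x_1$ and $x_3$, so $y_1=y_2$. Let $f$ be the flag $(x_1,y_1)$. From $u_1\parallel v_1$ we see that $f$ is partial and $a_1\parallel\beta_f$. From $u_2\parallel v_2$ we see that $\alpha_f\parallel b_2$. Hence $u_1\parallel v_2$, again a contradiction.

Finally, suppose that the three points are distinct. As there is no $6$-cycle, two of the lines coincide, and this line contains all three points. The remaining line contains two of the points, so $y_1=y_2=y_3=y$. Each flag $f_i=(x_i,y)$ is partial, with $a_i\parallel\beta_{f_i}$ in $R$. Therefore $u_i<v_j$ in $Q$ if and only if $\alpha_{f_i}<b_j$ in $C$. This gives a copy of $S_3$ in $C$.
\end{proof}

\subsection{An Inequality for Compositions}

The next lemma is the heart of the paper. Given a number $\lambda$, we say that a point is \textit{deficient} for a set $Y'$ of lines if it lies on fewer than $4\lambda$ lines of $Y'$. Likewise, a line is \textit{deficient} for a set $X'$ of points if it contains fewer than $4\lambda$ points of $X'$. Every point and every line is deficient for the empty set.

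\begin{lemma}\label{lem:main}
Let $\Gamma$ be a geometry with point set $X$, line set $Y$ and $e\ge1$ flags. Let $R$ be $D_R$-resistant, and let $C$ be $D_C$-resistant. Let
\[
N\ge\max\{8,\ |X|+|Y|,\ |A_C|,\ |B_R|\}\quad\text{and}\quad \lambda=\log_2N.
\]
Suppose that $0\le i_0\le|X|$, $0\le j_0\le|Y|$ and $k\ge\max\{i_0,j_0\}$ are integers so that
\begin{enumerate}
\item for every set of $j_0$ lines, at most $k$ points are deficient; and
\item for every set of $i_0$ points, at most $k$ lines are deficient.
\end{enumerate}
Then some composition of $R$ and $C$ along $\Gamma$ is $e/(80\lambda\Phi)$-resistant, where
\[
\Phi=\frac{|X|+j_0|A_C|}{D_C}+\frac{|Y|+i_0|B_R|}{D_R}+k.
\]
\end{lemma}

\begin{proof}
We choose the full flags first and the labels afterwards.

Let $\sigma$ be a sequence of distinct elements of $X\cup Y$. A flag $(x,y)$ is \textit{inverted} in $\sigma$ if $x$ and $y$ both occur in $\sigma$ and $y$ comes before $x$. Once the full flags have been chosen, we call $\sigma$ \textit{admissible} if no full flag is inverted in it. Every subsequence of an admissible sequence is admissible.

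\medskip
\noindent\textbf{Claim 1.}\quad
The full flags can be chosen so that at least $e/4$ flags are partial, and every admissible sequence of length $h$ has at most $2\lambda h$ inverted flags.

\medskip
Make each flag full with probability $1/2$, independently. By Markov's inequality, more than $3e/4$ flags are full with probability at most $2/3$. There are at most $N^h$ sequences of length $h$. One with more than $2\lambda h$ inverted flags is admissible with probability less than $N^{-2h}$. So the second requirement fails with probability at most $\sum_{h\ge1}N^{-h}\le1/7$. Since $2/3+1/7<1$, the claim follows. We fix such a choice.

\medskip
Let $\eta=(y_1,\dots,y_{j_0})$ be a sequence of distinct lines. A flag $(x,y_j)$ is \textit{$\eta$-free} if none of $(x,y_1),\dots,(x,y_j)$ is a full flag. In particular, an $\eta$-free flag is partial.

Insert each point $x$ into $\eta$ just before the first line with which it forms a full flag, or at the end if there is no such line. The resulting sequence is admissible, and every $\eta$-free flag is inverted in it. By Claim~1,
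\begin{equation}\label{eqn:free}
\text{the number of $\eta$-free flags is at most } 2\lambda(|X|+j_0).
\end{equation}

Symmetrically, let $\xi=(x_1,\dots,x_{i_0})$ be a sequence of distinct points. A flag $(x_i,y)$ is \textit{$\xi$-free} if none of $(x_1,y),\dots,(x_i,y)$ is a full flag. List these points in reverse order. Insert each line just after the last listed point with which it forms a full flag, or at the beginning if there is no such point. The same argument shows that there are at most $2\lambda(|Y|+i_0)$ flags which are $\xi$-free.

Now apply Proposition~\ref{pro:resistant}(2) to the lower side of $C$ and to the upper side of $R$. We obtain measures $\mu_C$ and $\mu_R$. Let $p_C$ be the marginal of $\mu_C$ on $A_C$, and let $p_R$ be the marginal of $\mu_R$ on $B_R$. All labels will be taken from the supports of these marginals, and the maxima below are over the supports.

Given the labels, let $m_{\eta,j}(\alpha)$ be the number of $\eta$-free flags $f$ on the line $y_j$ with $\alpha_f=\alpha$. Let $m_{\xi,i}(\beta)$ be the number of $\xi$-free flags $f$ at the point $x_i$ with $\beta_f=\beta$.

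\medskip
\noindent\textbf{Claim 2.}\quad
The labels can be chosen so that, for all $\eta$ and $\xi$ as above,
\begin{align}
\sum_{j=1}^{j_0}\max_\alpha\frac{m_{\eta,j}(\alpha)}{p_C(\alpha)}&\le10\lambda\bigl(|X|+j_0|A_C|\bigr),\label{eqn:lines}\\
\sum_{i=1}^{i_0}\max_\beta\frac{m_{\xi,i}(\beta)}{p_R(\beta)}&\le10\lambda\bigl(|Y|+i_0|B_R|\bigr).\label{eqn:points}
\end{align}

Choose all labels independently, $\alpha_f$ according to $p_C$ and $\beta_f$ according to $p_R$. For~\eqref{eqn:lines}, we may assume that $j_0\ge1$. Fix $\eta$ and elements $\alpha_1,\dots,\alpha_{j_0}$ of the support of $p_C$, and set
\[
Z=\sum_{j=1}^{j_0}\frac{m_{\eta,j}(\alpha_j)}{2|A_C|\,p_C(\alpha_j)}.
\]
This is a sum of independent variables with values in $[0,1]$, one for each $\eta$-free flag. Each has mean $1/(2|A_C|)$, so \eqref{eqn:free} gives $\bbE[Z]\le\lambda(|X|+j_0)/|A_C|$.

There are at most $N^{2j_0}$ choices for $\eta$ and the elements $\alpha_j$. Apply~\eqref{eqn:tail} with $h=3\lambda j_0$. With probability at least $1-N^{-j_0}\ge7/8$, all these choices satisfy
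\[
2|A_C|\,Z\le4\lambda(|X|+j_0)+6\lambda j_0|A_C|\le10\lambda\bigl(|X|+j_0|A_C|\bigr).
\]
This is~\eqref{eqn:lines}. In the same way, \eqref{eqn:points} holds with probability at least $7/8$, and Claim~2 follows.

\medskip
Fix labels as in Claim~2, and let $Q$ be the resulting composition. For a partial flag $f=(x,y)$, define a random pair $((x,a),(y,b))$ as follows. Draw $(a,\beta_f)$ from $\mu_R$ conditioned on its second coordinate. Independently, draw $(\alpha_f,b)$ from $\mu_C$ conditioned on its first coordinate. Then $a\parallel\beta_f$ and $\alpha_f\parallel b$, so the pair belongs to $\Inc_0(Q)$. Let $\mu_f$ be its distribution, and let $\mu$ be the average of $\mu_f$ over all partial flags.

Let $L$ be any linear extension of $Q$, and let $\omega_f\in[0,1]$ be the $\mu_f$-measure of the pairs reversed by $L$. There are at least $e/4$ partial flags, so it suffices to prove that
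\begin{equation}\label{eqn:goal}
\sum_f\omega_f\le20\lambda\Phi.
\end{equation}

Represent each point $x$ by the highest element of $\{x\}\times A_R$ in $L$, and each line $y$ by the lowest element of $\{y\}\times B_C$ in $L$. List $X\cup Y$ in increasing order of the representatives, and call this sequence $\sigma$. If $(x,y)$ is full, then all of $\{x\}\times A_R$ is below all of $\{y\}\times B_C$. Hence $\sigma$ is admissible. Also, $\omega_f=0$ unless $f$ is inverted in $\sigma$.

Let $\eta=(y_1,\dots,y_{j_0})$ consist of the first $j_0$ lines of $\sigma$, in order. Let $\xi=(x_1,\dots,x_{i_0})$ consist of the last $i_0$ points of $\sigma$, starting from the last. We cover the inverted flags by three classes.

\medskip
\noindent\textit{Flags whose line is in $\eta$.}\quad
If $(x,y_j)$ is inverted, then $x$ comes after each of $y_1,\dots,y_j$. Since $\sigma$ is admissible, the flag is $\eta$-free.

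For each $j$, we define a linear extension $L_j$ of $C$. Order $B_C$ as $L$ orders $\{y_j\}\times B_C$. Then insert each $\alpha\in A_C$ just below the lowest element of $B_C$ which is greater than $\alpha$ in $C$, or at the top if there is none. Let $w_j(\alpha)$ be the probability that $L_j$ reverses a pair drawn from $\mu_C$, conditioned on its first coordinate being $\alpha$. By the choice of $\mu_C$,
\[
\sum_\alpha p_C(\alpha)w_j(\alpha)\le2/D_C.
\]

Suppose that $f=(x,y_j)$ is partial and $(x,a)>(y_j,b)$ in $L$. Whenever $\alpha_f<b'$ in $C$, we have $(x,a)<(y_j,b')$ in $Q$, and so $b<b'$ in $L_j$. It follows that $\alpha_f>b$ in $L_j$. Consequently $\omega_f\le w_j(\alpha_f)$. By~\eqref{eqn:lines}, the total contribution of this class is at most
\[
\sum_{j=1}^{j_0}\sum_\alpha m_{\eta,j}(\alpha)w_j(\alpha)
\le\frac{2}{D_C}\sum_{j=1}^{j_0}\max_\alpha\frac{m_{\eta,j}(\alpha)}{p_C(\alpha)}
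\le20\lambda\,\frac{|X|+j_0|A_C|}{D_C}.
\]

\medskip
\noindent\textit{Flags whose point is in $\xi$.}\quad
The argument is dual. Such a flag is $\xi$-free. For each $i$, order $A_R$ as $L$ orders $\{x_i\}\times A_R$, and insert each element of $B_R$ as low as possible. If $f=(x_i,y)$ is partial and $(x_i,a)>(y,b)$ in $L$, then this linear extension of $R$ reverses $(a,\beta_f)$. By~\eqref{eqn:points}, this class contributes at most $20\lambda(|Y|+i_0|B_R|)/D_R$.

\medskip
\noindent\textit{The remaining flags.}\quad
Let $X'$ be the set of points which come after every line of $\eta$ in $\sigma$. Let $Y'$ be the set of lines which come before every point of $\xi$. Each remaining inverted flag belongs to $X'\times Y'$.

All flags between $X'$ and the lines of $\eta$ are inverted. Apply Claim~1 to the subsequence of $\sigma$ formed by these points and lines. Together with our first hypothesis, it gives
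\[
4\lambda(|X'|-k)\le2\lambda(|X'|+j_0).
\]
Thus $|X'|\le2k+j_0\le3k$. The second hypothesis gives $|Y'|\le3k$ in the same way. Now apply Claim~1 to the subsequence formed by $X'\cup Y'$. It shows that this class has at most $12\lambda k$ flags, and each of them has $\omega_f\le1$.

\medskip
Adding the three contributions proves~\eqref{eqn:goal}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In this section, $z$ is a sufficiently large power of $2$. We write $g\lesssim h$ when $g=O(h(\log z)^K)$ for some constant $K$, and no implied constant depends on $z$.

Call a triple $(u,v,w)$ of positive integers \textit{attainable} if, for all such $z$, there is an $S_3$-free bipartite poset $A\cup B$ with
\[
|A|=O(z^u),\qquad |B|=O(z^v),
\]
which is $D$-resistant for some $D\gtrsim z^w$. Replacing $z$ by $z^2$ shows that if $(u,v,w)$ is attainable, then so is $(2u,2v,2w)$.

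In each application of Lemma~\ref{lem:main}, all the sets involved have size polynomial in $z$. We take $N$ to be a large fixed power of $z$, so that $\lambda$ is an integer and $\lambda=\Theta(\log z)$. Every composition we form is $S_3$-free by Lemma~\ref{lem:free}.

The starting point recovers the exponent of~\cite{HMT}.

\begin{lemma}\label{lem:base}
The triple $(3,3,1)$ is attainable.
\end{lemma}

\begin{proof}
Use a generalized quadrangle of order $(z,z)$, with $R=C=S_1$, $i_0=j_0=0$ and $k=|X|=|Y|$. Then $\Phi=O(z^3)$ and $e=\Theta(z^4)$, and Lemma~\ref{lem:main} applies.
\end{proof}

Next we use an unbalanced quadrangle to save on the lower side, at the expense of the upper side.

\begin{lemma}\label{lem:unbalanced}
Suppose that $(u,v,w)$ is attainable, $u$ is even and $w\le u/2$. Then
\[
(7u/2+w,\ 7u/2+v,\ u+w)
\]
is attainable.
\end{lemma}

\begin{proof}
Let $C$ be the poset provided by $(u,v,w)$, and let $R=S_1$, with $D_R=1$. Set $r=z^{u/2}$, so that $|A_C|=O(r^2)$ and $z^w\le r$.

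Start with a generalized quadrangle of order $(r^3,r^2)$. It has $\Theta(r^8)$ points, and its line set $Y$ has size $\Theta(r^7)$. Set
\[
j_0=8\lambda z^w(r^5+1).
\]
Then $j_0=O(\lambda r^6)$, so $j_0\le|Y|$. Since $j_0/(2(r^5+1))\ge4\lambda$, Lemma~\ref{lem:mixing} shows that for every set of $j_0$ lines, the number of deficient points is at most
\[
4(r^3+r^2)(r^5+1)^2/j_0=O(r^8/z^w).
\]

Keep each point independently with probability $z^w/r$, and let $X$ be the set of points kept. By Chebyshev's inequality, with probability tending to~$1$, the size of $X$ is within a factor~$2$ of its mean, which is $\Theta(z^wr^7)$.

For a fixed set of $j_0$ lines, the expected number of deficient points in $X$ is $O(r^7)$. There are at most $2^{\lambda j_0}$ such sets of lines. Apply~\eqref{eqn:tail} with $h=\lambda j_0+2$, and note that $h=o(r^7)$. With probability at least $3/4$, every set of $j_0$ lines has only $O(r^7)$ deficient points in $X$.

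Fix a set $X$ with both properties, and let $\Gamma$ be the geometry on $X$ and $Y$. It is triangle-free and has $e=|X|(r^2+1)=\Theta(z^wr^9)$ flags. The hypotheses of Lemma~\ref{lem:main} hold with $i_0=0$ and some $k=O(r^7)$ with $k\ge|Y|$. Since $D_C\gtrsim z^w$,
\[
\Phi=\frac{|X|+j_0|A_C|}{D_C}+|Y|+k\lesssim r^7.
\]
We obtain a composition which is $D$-resistant with $D\gtrsim z^wr^2=z^{u+w}$. Its lower side has size $|X|=O(z^{7u/2+w})$, and its upper side has size $|Y||B_C|=O(z^{7u/2+v})$.
\end{proof}

The last lemma turns a saving on one side into a saving on both.

\begin{lemma}\label{lem:balanced}
Suppose that $(u,v,w)$ is attainable and $w\le v$. Then
\[
(u+3v+3w,\ u+3v+3w,\ v+2w)
\]
is attainable.
\end{lemma}

\begin{proof}
Let $R$ be the poset provided by $(u,v,w)$, and let $C$ be its dual. Then
\[
|A_R|=|B_C|=O(z^u),\qquad |B_R|=|A_C|=O(z^v),\qquad D_R=D_C\gtrsim z^w.
\]
Let $\Gamma$ be a generalized quadrangle of order $(q,q)$, where $q=z^{v+w}$, and set
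\[
i_0=j_0=8\lambda z^w(q^2+1).
\]
This is at most $|X|=|Y|=(q+1)(q^2+1)$, because $8\lambda\le z^v$.

By Lemma~\ref{lem:mixing}, every set of $j_0$ lines has at most $8q(q^2+1)^2/j_0=O(q^3/z^w)$ deficient points. The same bound holds with points and lines interchanged. Since $w\le v$, we also have $j_0\lesssim q^3/z^w$. So the hypotheses of Lemma~\ref{lem:main} hold for some $k\lesssim q^3/z^w$.

Furthermore, $j_0|A_C|=i_0|B_R|\lesssim z^{v+w}q^2=q^3$. Hence $\Phi\lesssim q^3/z^w$, while $e=\Theta(q^4)$. We obtain a composition which is $D$-resistant with $D\gtrsim qz^w=z^{v+2w}$. Each of its sides has size $O(q^3z^u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(u,u,w)$ is attainable, and let $n$ be large. We can choose a power $z$ of $2$ with $z=\Theta(n^{1/u})$ so that the corresponding poset has at most $n$ points. Add isolated points until there are exactly $n$. This creates no copy of $S_3$ and does not decrease the fractional dimension. By Proposition~\ref{pro:resistant}(1), we obtain an $S_3$-free poset $P$ of height~$2$ with $|P|=n$ and
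\begin{equation}\label{eqn:final}
\fdim(P)\ge n^{w/u}/(\log n)^K,
\end{equation}
where $K$ depends only on the triple.

By Lemma~\ref{lem:base} and doubling, $(6,6,2)$ is attainable. Lemma~\ref{lem:unbalanced} now gives $(23,27,8)$, and Lemma~\ref{lem:balanced} gives $(128,128,43)$. This proves the first assertion.

For the second assertion, associate with an attainable triple the ratios $U=u/w$ and $V=v/w$. Initially $U=V=3$. As long as $U\ge2$, we may double the triple and apply Lemma~\ref{lem:unbalanced}. The new ratios are
\[
U'=1+\frac52\cdot\frac{U}{U+1}\qquad\text{and}\qquad V'=\frac72+\frac{V-7/2}{U+1}.
\]
The first formula defines a contraction of $[2,\infty)$ into itself, with fixed point $(5+\sqrt{41})/4$. So the step can be repeated indefinitely, and $U$ tends to this fixed point. By the second formula, $V$ stays in $[3,7/2]$ and tends to $7/2$.

After any fixed number of steps, we may apply Lemma~\ref{lem:balanced}. The exponent in~\eqref{eqn:final} is then
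\[
\frac{V+2}{U+3V+3},
\]
and this tends to $22/(59+\sqrt{41})$ as the number of steps grows. The proof is complete.
\end{proof}

\section{Closing Remarks}\label{sec:close}

The gain is larger when only one side of the poset is counted, as it is in the main technical lemma of~\cite{HMT}. If we omit the final application of Lemma~\ref{lem:balanced}, the proof above gives the following statement. For every $\gamma<4/(5+\sqrt{41})=0.3507\ldots$ and every large $n$, there is an $S_3$-free bipartite poset $A\cup B$ with $|A|\le n$ and fractional dimension at least $n^\gamma$. We do not know whether the one-sided and two-sided problems have the same exponent.

Theorem~\ref{thm:main} also has a consequence for graphs. A bipartite poset is $S_3$-free exactly when its comparability graph has no induced $6$-cycle. By the inequality from~\cite{ABC} used in Proposition~\ref{pro:sparse}, for all large $n$ there are bipartite graphs on $n$ vertices with no induced $6$-cycle and boxicity at least $n^{0.3363}$. In contrast, the boxicity is $O(n^{1/3}\log n)$ when all $6$-cycles are excluded.

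The value of $\gamma_3$ remains open, and we see no reason to expect our exponent to be the final one. The proof of Lemma~\ref{lem:unbalanced} discards most of the points of a quadrangle of order $(r^3,r^2)$. It would be useful to have equally dense triangle-free geometries which are somewhat less unbalanced.

For $d\ge4$, projective spaces give $\gamma_d\ge1-1/(d-2)$, as shown in~\cite{HMT}. We have not been able to improve this bound by composition. The obstacle is to find a suitable replacement for the unbalanced quadrangle. Finally, our results do not affect the exponent in the stability theorem of~\cite{BHPT}, which is still known only to lie between $3/2$ and $2$.

\begin{thebibliography}{99}

\bibitem{ABC}
A.~Adiga, D.~Bhowmick and L.~S.~Chandran,
Boxicity and poset dimension,
\textit{SIAM J. Discrete Math.} \textbf{25} (2011), 1687--1698.

\bibitem{ACM}
A.~Adiga, L.~S.~Chandran and R.~Mathew,
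Cubicity, degeneracy, and crossing number,
\textit{European J. Combin.} \textbf{35} (2014), 2--12.

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi,
A note on Ramsey numbers,
\textit{J. Combin. Theory Ser. A} \textbf{29} (1980), 354--360.

\bibitem{Ben}
C.~T.~Benson,
Minimal regular graphs of girths eight and twelve,
\textit{Canad. J. Math.} \textbf{18} (1966), 1091--1094.

\bibitem{BHKPTW}
C.~Bir\'o, P.~Hamburger, H.~A.~Kierstead, A.~P\'or, W.~T.~Trotter and R.~Wang,
Random bipartite posets and extremal problems,
\textit{Acta Math. Hungar.} \textbf{161} (2020), 618--646.

\bibitem{BHP}
C.~Bir\'o, P.~Hamburger and A.~P\'or,
Standard examples as subposets of posets,
\textit{Order} \textbf{32} (2015), 293--299.

\bibitem{BHPT}
C.~Bir\'o, P.~Hamburger, A.~P\'or and W.~T.~Trotter,
Forcing posets with large dimension to contain large standard examples,
\textit{Graphs Combin.} \textbf{32} (2016), 861--880.

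\bibitem{BoSi}
J.~A.~Bondy and M.~Simonovits,
Cycles of even length in graphs,
\textit{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{BS}
G.~R.~Brightwell and E.~R.~Scheinerman,
Fractional dimension of partial orders,
\textit{Order} \textbf{9} (1992), 139--158.

\bibitem{DR}
A.~Dudek and V.~R\"odl,
On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers,
\textit{Combinatorica} \textbf{31} (2011), 39--53.

\bibitem{DM}
B.~Dushnik and E.~W.~Miller,
Partially ordered sets,
\textit{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{EKT}
P.~Erd\H{o}s, H.~A.~Kierstead and W.~T.~Trotter,
The dimension of random ordered sets,
\textit{Random Structures Algorithms} \textbf{2} (1991), 253--275.

\bibitem{HMT}
J.~Hodor, P.~Micek and W.~T.~Trotter,
On dimension of posets excluding a standard example,
arXiv:2610.24774 (2026).

\bibitem{Kim}
J.~H.~Kim,
The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$,
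\textit{Random Structures Algorithms} \textbf{7} (1995), 173--207.

\bibitem{MV}
D.~Mubayi and J.~Verstra\"ete,
A note on pseudorandom Ramsey graphs,
\textit{J. Eur. Math. Soc.} \textbf{26} (2024), 153--161.

\bibitem{PT}
S.~E.~Payne and J.~A.~Thas,
\textit{Finite Generalized Quadrangles}, second edition,
European Mathematical Society, 2009.

\bibitem{Tro}
W.~T.~Trotter,
Problems and conjectures in the combinatorial theory of ordered sets,
\textit{Ann. Discrete Math.} \textbf{41} (1989), 401--416.

\end{thebibliography}

\end{document}
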